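\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\sd}{\mbox{\setlength{\fboxsep}{0.5pt}\fbox{$\diamondsuit$}}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Lbf}{\mathbf{L}}
\newcommand{\Vbf}{\mathbf{V}}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\nacc}{nacc}
\DeclareMathOperator{\ssup}{ssup}

\title[Minimal non-$\sigma$-scattered linear orders]{A short construction of minimal non-$\sigma$-scattered linear orders}
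\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cummings, Eisworth, and Moore proved that in G\"odel's constructible universe every successor cardinal $\kappa^+$ carries a \emph{minimal non-$\sigma$-scattered} linear order whose square is covered by $\kappa$ chains. We give a short proof of this theorem from the same combinatorial hypothesis. To each ordinal we attach a cofinal sequence of smaller ordinals, and we compare two ordinals by comparing their sequences lexicographically, with the entries compared in the order being defined. Coherence of the sequences makes this order Countryman and makes its small suborders $\sigma$-scattered. A guessing property puts a copy of the whole order inside each large suborder. The argument treats all infinite $\kappa$ alike, and so includes the construction of a minimal Countryman line from $\diamondsuit$.
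\end{abstract}

\maketitle

\section{Introduction}

A linear order into which $\Qbb$ does not embed is called \emph{scattered}, and one which can be covered by countably many scattered suborders is called \emph{$\sigma$-scattered}. The importance of the second class comes from Laver's solution to Fra\"{\i}ss\'e's conjecture.

\begin{theorem} (Laver \cite{laver})
Embeddability is a well quasi-ordering of the $\sigma$-scattered linear orders.
\end{theorem}

One way to test the sharpness of this theorem is to look for \emph{minimal non-$\sigma$-scattered} orders, that is, non-$\sigma$-scattered orders which embed into each of their non-$\sigma$-scattered suborders. Cummings, Eisworth, and Moore \cite{CEM} showed that consistently there is one at every successor cardinal. In this article we reprove their theorem with a different linear order, chosen so that its self-embeddings can be read off from its definition.

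\subsection*{Mathematical and historical background}
Some assumption beyond ZFC is called for. Moore \cite{moore} found a model with no minimal uncountable linear orders other than $\omega_1$ and $\omega_1^*$, and this was later extended as follows.

\begin{theorem} (Lamei Ramandi and Moore \cite{LRM})
Relative to a supercompact cardinal, it is consistent that no linear order is minimal non-$\sigma$-scattered.
\end{theorem}

In the positive direction, Baumgartner \cite{baumgartner} obtained a minimal Aronszajn line from $\diamondsuit^+$ (see D.~Soukup \cite{soukup} for a correction). He asked whether $\diamondsuit$ is enough and whether the example, unlike his, can fail to be Souslin.

Call a linear order $L$ of cardinality $\kappa^+$ a \emph{$\kappa^+$-Countryman line} if $L^2$, ordered coordinatewise, can be covered by $\kappa$ chains. For $\kappa=\aleph_0$ these are the Countryman lines, which are never Souslin. Shelah \cite{shelah} proved that they exist, and Todorcevic \cite{acta} derived them from his minimal walks. The main theorem of \cite{CEM} is the following.

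\begin{theorem} \label{main} (Cummings, Eisworth, and Moore \cite{CEM})
If $\Vbf=\Lbf$ and $\kappa$ is any infinite cardinal, then some $\kappa^+$-Countryman line is minimal non-$\sigma$-scattered.
\end{theorem}

Shalev \cite{shalev} afterwards recast the construction in terms of the proxy principle of Brodsky and Rinot \cite{BR}. This allowed him to reach every regular uncountable $\lambda$ which is not weakly compact in $\Lbf$, and to produce $2^\lambda$ pairwise non-embeddable examples.

The two proofs share a plan. An Aronszajn tree of integer-valued functions is built level by level so as to be closed under certain modifications, and so that each subtree contains a ``frozen cone.'' The tree is then embedded into each of its frozen cones, a step which above $\aleph_1$ rests on Galvin's universality theorem for $\sigma$-scattered orders \cite[Theorem 3.3]{laver}. Finally, one orders a large antichain of the tree lexicographically.

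\subsection*{Main results}
As in \cite{CEM}, constructibility is used only through the principle $\sd_\kappa$, which is recalled in Section \ref{build:sec}. What we prove is the following sharper form of Theorem \ref{main}, also due to \cite{CEM}.

\begin{theorem} \label{sharp}
Let $\kappa$ be an infinite cardinal and assume $\sd_\kappa$. Then there is a $\kappa^+$-Countryman line $L$ such that:
\begin{enumerate}
\item every suborder of $L$ of cardinality at most $\kappa$ is $\sigma$-scattered;
\item every suborder of $L$ of cardinality $\kappa^+$ contains a copy of $L$;
\item $L$ is not $\sigma$-scattered.
\end{enumerate}
In particular, $L$ is minimal non-$\sigma$-scattered.
\end{theorem}

The answer to Baumgartner's question given in \cite{CEM} is the case $\kappa=\aleph_0$.

\begin{corollary} \label{diamond}
Under $\diamondsuit$, some Countryman line has a copy of itself inside every uncountable suborder.
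\end{corollary}

Our order lives on the ordinal $\kappa^+$. Each $\alpha<\kappa^+$ is assigned a sequence $s_\alpha$ cofinal in $\alpha$, and $\prec$ is defined by the recursion
\[
\alpha\prec\beta \quad\Longleftrightarrow\quad s_\alpha \text{ precedes } s_\beta \text{ in the lexicographic order induced by } \prec.
\]
The benefit is that a set $X\subseteq\kappa^+$ contains a copy of the \emph{entire} order as soon as there is a sequence $c$ such that every $c\cat\seq{\xi}$ is an initial segment of some $s_\alpha$ with $\alpha\in X$. There is consequently no tree to construct, and no need for modifications, frozen cones, or Galvin's theorem. The proof of Theorem \ref{sharp} relies only on elementary facts about scattered orders and stationary sets.

Several ideas are borrowed. The inductions in Sections \ref{countryman:sec} and \ref{small:sec} descend along a version of Todorcevic's minimal walks, and the coloring in Proposition \ref{countryman} is modeled on his use of $\varrho_0$ and the full lower trace \cite{acta}, \cite{walks}. The division into small and large suborders comes from \cite{CEM}. So does the strategy, familiar from Jensen's Souslin trees, of defeating a putative counterexample at a single guessed ordinal. The bookkeeping in Proposition \ref{construct} serves the same purpose as a lemma of Rinot included in \cite[\S7]{CEM}.

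\subsection*{Organization}
After fixing notation in Section \ref{prelim:sec}, we define the order in Section \ref{countryman:sec} and show that it is Countryman. Sections \ref{small:sec} and \ref{large:sec} treat its small and its large suborders. The sequences $s_\alpha$ are obtained from $\sd_\kappa$ in Section \ref{build:sec}, which completes the proof. Section \ref{remarks:sec} shows that the same argument works under Shalev's hypothesis.

\section{Preliminaries} \label{prelim:sec}

Everything in this section is standard. Throughout, $\lambda$ is a regular uncountable cardinal; for Theorem \ref{sharp} only $\lambda=\kappa^+$ is needed. Limit ordinals are nonzero. For a set of ordinals $C$, we let $\acc(C)$ be the set of limit ordinals $\eta\in C$ with $\sup(C\cap\eta)=\eta$, and $\nacc(C):=C\setminus\acc(C)$.

Sequences may be transfinite. We write $|c|$ for the length of $c$, $c\cat t$ for concatenation, and $c\subseteq t$ when $c$ is an initial segment of $t$, possibly all of $t$. The strict supremum of a sequence of ordinals is
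\[
\ssup(c):=\sup\{c(i)+1 : i<|c|\}.
\]
A linear order $(K,\prec)$ induces a linear ordering of the sequences from $K$: we put $c\prec_\lex t$ if $c\subsetneq t$, or if $c(i)\prec t(i)$ at the first $i$ where both are defined and differ. The extensions of a fixed sequence form a convex set in this ordering.

Well orders and their converses are scattered. We will use three further facts.
\begin{itemize}
\item A lexicographic sum of scattered orders over a scattered index set is scattered. (A copy of $\Qbb$ in the sum either has an interval inside one summand or embeds into the index set.)
\item A finite union of scattered suborders is scattered. (In a finite partition of $\Qbb$, some piece is dense in an interval.)
\item If $L$ is nonempty and $L+L$ embeds into $L$, then $L$ is not scattered. (Every copy of $L$ contains two copies of $L$ with a point between them. Iterating, the chosen points form a copy of $\Qbb$.)
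\end{itemize}

\section{Countryman lines from coherent systems} \label{countryman:sec}

We begin with a variant of a square sequence in which clubs are replaced by sequences that need not be increasing. This freedom will be essential in Section \ref{large:sec}.

\begin{definition} \label{system:def}
A \emph{coherent system on $\lambda$} is a family $\seq{s_\alpha:\alpha<\lambda}$ of elements of ${}^{<\lambda}\lambda$ such that:
\begin{enumerate}
\item $s_0=\emptyset$ and $s_{\alpha+1}=\seq{\alpha}$;
\item if $\delta$ is a limit ordinal, then $s_\delta$ has limit length and $\ssup(s_\delta)=\delta$;
\item \label{coh} if $c\subseteq s_\delta$ has limit length, then $c=s_\eta$ for some $\eta$.
\end{enumerate}
\end{definition}

Fix such a system until the end of Section \ref{large:sec}. Since $\ssup(s_\alpha)=\alpha$ for every $\alpha$, the sequences $s_\alpha$ are distinct, and the $\eta$ in (\ref{coh}) is a limit ordinal with $\eta\leq\delta$. Set
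\[
P:=\{c : c\subseteq s_\alpha \text{ for some }\alpha<\lambda\},
\qquad
P_\delta:=\{c\in P:\ssup(c)<\delta\}.
\]
By (\ref{coh}), each $c\in P$ can be written in exactly one way as
\begin{equation} \label{normal}
c=s_\eta\cat\seq{\xi_1,\ldots,\xi_k}, \qquad k<\omega, \quad \eta \text{ zero or a limit ordinal}.
\end{equation}
Hence for limit $\delta$ we have $|P_\delta|\leq|\delta|$, and clearly $P_\delta=\bigcup_{\alpha<\delta}P_\alpha$. The next lemma describes one step of a walk from $\beta$ down to $\delta$.

\begin{lemma} \label{step}
Suppose that $\delta\leq\beta<\lambda$ and $\delta$ is a limit ordinal. Then either $s_\delta\subseteq s_\beta$, or else $c\cat\seq{\beta_1}\subseteq s_\beta$ for some $c\in P_\delta$ and some $\beta_1$ with $\delta\leq\beta_1<\beta$.
\end{lemma}

\begin{proof}
We may assume $\delta<\beta$. Let $\beta_1$ be the first entry of $s_\beta$ which is at least $\delta$, and write the part $c$ of $s_\beta$ before it as in (\ref{normal}). Then $\eta\leq\delta$ and $\xi_1,\ldots,\xi_k<\delta$. If $\eta=\delta$ then $s_\delta\subseteq s_\beta$, and if $\eta<\delta$ then $c\in P_\delta$.
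\end{proof}

\begin{definition}
The \emph{line of the system} is $L:=(\lambda,\prec)$, where $\prec$ is the unique linear ordering of $\lambda$ satisfying
\begin{equation} \label{order}
\alpha\prec\beta \quad\Longleftrightarrow\quad s_\alpha\prec_\lex s_\beta .
\end{equation}
\end{definition}

This is a legitimate recursion. Suppose that $\prec$ linearly orders $\gamma$ and satisfies (\ref{order}) there. The $s_\alpha$ with $\alpha\leq\gamma$ are distinct sequences from $\gamma$, so (\ref{order}) defines a linear ordering of $\gamma+1$ which extends the given one. At limit stages we take unions. From now on subsets of $\lambda$ are regarded as suborders of $L$, although the symbol $<$ and the words ``least'' and ``unbounded'' keep their usual meaning for ordinals.

\begin{proposition} \label{countryman}
If $\lambda=\kappa^+$ and $|s_\alpha|\leq\kappa$ for all $\alpha$, then $L$ is $\kappa^+$-Countryman.
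\end{proposition}

\begin{proof}
We define a color $\tau(\alpha,\beta)$ for $\alpha\leq\beta<\lambda$ by recursion on $\beta$. Let $\tau(\beta,\beta)$ be the empty sequence. If $\alpha<\beta$, let $\beta_1$ be the first entry of $s_\beta$ which is at least $\alpha$, and use (\ref{normal}) to write the initial segment of $s_\beta$ ending with this entry as
\begin{equation} \label{segment}
s_\eta\cat\seq{\xi_1,\ldots,\xi_k,\beta_1}.
\end{equation}
Since $\eta,\xi_1,\ldots,\xi_k\leq\alpha\leq\beta_1<\beta$, we may put
\[
\tau(\alpha,\beta):=\big\langle\, |s_\eta|,\ \tau(\eta,\alpha),\ \tau(\xi_1,\alpha),\ldots,\tau(\xi_k,\alpha),\ \tau(\alpha,\beta_1)\,\big\rangle .
\]
All colors lie in the closure of $\kappa$ under the formation of finite sequences, so there are at most $\kappa$ of them. By symmetry it is enough to cover the pairs with $\alpha\leq\beta$ by $\kappa$ chains, and so it is enough to prove that
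\begin{equation} \label{chain}
\text{if } \tau(\alpha,\beta)=\tau(\alpha',\beta') \text{ and } \alpha\prec\alpha', \text{ then } \beta\prec\beta'.
\end{equation}

We use induction on $\max(\beta,\beta')$. If the common color is empty, then $\beta=\alpha\prec\alpha'=\beta'$. Otherwise, let $s_{\eta'}\cat\seq{\xi'_1,\ldots,\xi'_k,\beta'_1}$ be the segment (\ref{segment}) for $(\alpha',\beta')$; it has the same $k$, and $|s_{\eta'}|=|s_\eta|$. The inductive hypothesis gives $\beta_1\prec\beta_1'$. It also gives $\eta\preceq\eta'$, because $\tau(\eta',\alpha')=\tau(\eta,\alpha)$ and so $\eta'\prec\eta$ would imply $\alpha'\prec\alpha$. In the same way, $\xi_l\preceq\xi'_l$ for $1\leq l\leq k$. By (\ref{order}), $s_\eta\preceq_\lex s_{\eta'}$, and as these have equal length,
\[
s_\eta\cat\seq{\xi_1,\ldots,\xi_k,\beta_1}\ \prec_\lex\ s_{\eta'}\cat\seq{\xi'_1,\ldots,\xi'_k,\beta'_1}.
\]
The two sides are initial segments of $s_\beta$ and $s_{\beta'}$ of the same length, so $\beta\prec\beta'$.
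\end{proof}

\section{Small suborders} \label{small:sec}

In this section we show that bounded subsets of $\lambda$ are $\sigma$-scattered in $L$. This is trivial when $\lambda=\omega_1$. In general, the reason is that below any fixed ordinal, a single rule predicts all but finitely many entries of each $s_\alpha$.

\begin{definition}
A \emph{predictor} is a function $d:{}^{<\lambda}\lambda\to\lambda$. An \emph{error} of $d$ on a sequence $t$ is an index $i<|t|$ such that $t(i)\neq d(t\restr i)$.
\end{definition}

\begin{lemma} \label{predict}
For each $\gamma<\lambda$ there is a predictor $d_\gamma$ which makes only finitely many errors on $s_\alpha$ whenever $\alpha\leq\gamma$.
\end{lemma}

\begin{proof}
Define $d_\gamma$ by recursion on $\gamma$. If $t\subsetneq s_\gamma$, let $d_\gamma(t):=s_\gamma(|t|)$. Otherwise let $d_\gamma(t):=d_\beta(t)$, where $\beta$ is the first entry of $s_\gamma$ which is at least $\ssup(t)$; if there is no such entry, let $d_\gamma(t):=0$.

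We check by induction on $\gamma$ that for every limit $\delta\leq\gamma$, the errors of $d_\gamma$ on $s_\delta$ are bounded in $|s_\delta|$. If $s_\delta\subseteq s_\gamma$, there are no errors. If not, Lemma \ref{step} gives $c\cat\seq{\beta}\subseteq s_\gamma$ with $c\in P_\delta$ and $\delta\leq\beta<\gamma$. For all sufficiently large $i<|s_\delta|$, we have $s_\delta\restr i\not\subseteq s_\gamma$ and
\[
\ssup(c)\leq\ssup(s_\delta\restr i)\leq\beta .
\]
For these $i$, $d_\gamma(s_\delta\restr i)=d_\beta(s_\delta\restr i)$, and the inductive hypothesis applies.

Now suppose that $d_\gamma$ makes infinitely many errors on some $s_\alpha$ with $\alpha\leq\gamma$, and let $j$ be the supremum of the first $\omega$ of them. Then $s_\alpha\restr j=s_\delta$ for a limit $\delta\leq\gamma$, contrary to the previous paragraph.
\end{proof}

\begin{lemma} \label{few}
Let $d$ be a predictor, let $A\subseteq L$ be scattered, and let $n<\omega$. The set of all $t\in{}^{<\lambda}\lambda$ on which $d$ makes at most $n$ errors, with $t(i)\in A$ at each error $i$, is scattered under $\prec_\lex$.
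\end{lemma}

\begin{proof}
For $c\in{}^{<\lambda}\lambda$, let $Z_n(c)$ be the set of $t\supseteq c$ which satisfy the stated condition when errors below $|c|$ are ignored. We show by induction on $n$ that every $Z_n(c)$ is scattered. Extend $c$ to $b:\lambda\to\lambda$ by setting $b(i):=d(b\restr i)$ for $i\geq|c|$. Then $Z_0(c)$ consists of initial segments of $b$ and is well ordered. The rest of $Z_{n+1}(c)$ is the union of the blocks
\[
Z_n\big((b\restr i)\cat\seq{a}\big), \qquad |c|\leq i<\lambda,\quad a\in A\setminus\{b(i)\},
\]
which are scattered by induction. The blocks with $a\prec b(i)$ are arranged as their indices $(i,a)$ are in the lexicographic product $(\lambda,<)\times(A,\prec)$. Those with $a\succ b(i)$ are arranged as in $(\lambda,>)\times(A,\prec)$. Both products are scattered, so $Z_{n+1}(c)$ is a union of three scattered sets.
\end{proof}

\begin{proposition} \label{small}
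Every suborder of $L$ of cardinality less than $\lambda$ is $\sigma$-scattered.
\end{proposition}

\begin{proof}
Fix $\gamma<\lambda$. Let $A_0:=\emptyset$, and let $A_{n+1}$ be the set of $\alpha\leq\gamma$ such that $d_\gamma$ makes at most $n$ errors on $s_\alpha$, with $s_\alpha(i)\in A_n$ at each error $i$. By induction on $n$, we have $A_n\subseteq A_{n+1}$, and each $A_n$ is scattered by Lemma \ref{few} and (\ref{order}). Since the entries of $s_\alpha$ are less than $\alpha$, Lemma \ref{predict} and induction on $\alpha$ show that every $\alpha\leq\gamma$ belongs to some $A_n$.
\end{proof}

\section{Large suborders} \label{large:sec}

So far we have used only coherence. Minimality requires one more property, which says that some $s_\delta$ agrees at least once with each of many prescribed rules.

\begin{definition}
The system is \emph{guessing} if for every $F:P^{<\omega}\times P\to\lambda$ there is a limit ordinal $\delta<\lambda$ such that
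\begin{equation} \label{guess}
\text{for each } p\in (P_\delta)^{<\omega} \text{ there is an } i<|s_\delta| \text{ with } s_\delta(i)=F(p,s_\delta\restr i).
\end{equation}
\end{definition}

\begin{proposition} \label{large}
If the system is guessing, then $L$ embeds into every unbounded $X\subseteq\lambda$.
\end{proposition}

\begin{proof}
For $Y\subseteq\lambda$ and $c\in P$, set
\[
Y/c:=\{\xi<\lambda : c\cat\seq{\xi}\subseteq s_\alpha \text{ for some }\alpha\in Y\}.
\]
By (\ref{order}), choosing a witness $\alpha$ for each $\xi$ embeds $Y/c$ into $Y$. For $p=\seq{c_1,\ldots,c_n}$ in $P^{<\omega}$, let $X/p:=(\cdots(X/c_1)\cdots)/c_n$, which is $X$ itself if $n=0$. Each $X/p$ embeds into $X$, so we are done if one of these sets is all of $\lambda$.

Suppose that none is. For $p\in P^{<\omega}$ and $c\in P$ choose
\[
F(p,c)\in\lambda\setminus\big((X/p)/c\big),
\]
and let $\delta$ satisfy (\ref{guess}). Let $\beta\geq\delta$ be least such that $\beta\in X/p$ for some $p\in(P_\delta)^{<\omega}$, and fix such a $p$. There is such a $\beta$ because $X$ is unbounded. The second alternative of Lemma \ref{step} would give $\beta_1\in(X/p)/c$ with $c\in P_\delta$ and $\delta\leq\beta_1<\beta$, which contradicts the choice of $\beta$. Therefore $s_\delta\subseteq s_\beta$. But then $\beta$ witnesses that $s_\delta(i)\in(X/p)/(s_\delta\restr i)$ for every $i<|s_\delta|$. Thus $s_\delta(i)$ is never equal to $F(p,s_\delta\restr i)$, contrary to (\ref{guess}).
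\end{proof}

\begin{proposition} \label{minimal}
If the system is guessing, then $L$ is minimal non-$\sigma$-scattered.
\end{proposition}

\begin{proof}
In view of Propositions \ref{small} and \ref{large}, we only have to show that $L$ is not $\sigma$-scattered. By Fodor's lemma there is a sequence $c$ of length $2$ for which $I:=\{\alpha: c\subseteq s_\alpha\}$ is unbounded. The set $I$ is convex in $L$ and contains no successor ordinals, so an unbounded set $J$ lies entirely on one side of it. Both $I$ and $J$ contain copies of $L$. Hence $L+L$ embeds into $L$, and $L$ is not scattered. By Proposition \ref{large} again, every scattered suborder of $L$ is bounded, and countably many bounded sets cannot cover $\lambda$.
\end{proof}

\section{Building the examples} \label{build:sec}

It remains to produce a guessing coherent system. We use the following principle, which originates with Gray and with Abraham, Shelah, and Solovay \cite{ASS}, in the formulation of \cite[\S7]{CEM}.

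\begin{definition}
$\sd_\kappa$ is the statement that there are sets $C_\delta,X_\delta\subseteq\delta$, for limit $\delta<\kappa^+$, such that:
\begin{enumerate}
\item $C_\delta$ is a club in $\delta$ and $\otp(C_\delta)\leq\kappa$;
\item $C_\eta=C_\delta\cap\eta$ and $X_\eta=X_\delta\cap\eta$ whenever $\eta\in\acc(C_\delta)$;
\item given $X\subseteq\kappa^+$ and a club $E\subseteq\kappa^+$, some $\delta$ satisfies $C_\delta\subseteq E$, $\otp(C_\delta)=\kappa$, and $X_\delta=X\cap\delta$.
\end{enumerate}
\end{definition}

We will list $C_\delta$ in the even positions of $s_\delta$ and let $X_\delta$ fill in the odd positions.

\begin{proposition} \label{construct}
If $\sd_\kappa$ holds, then there is a guessing coherent system on $\kappa^+$ whose sequences all have length at most $\kappa$.
\end{proposition}

\begin{proof}
Let $\lambda:=\kappa^+$. Every subset of $\kappa$ occurs as some $X_\delta$, so $2^\kappa=\lambda$. We may therefore fix:
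\begin{itemize}
\item an enumeration $\seq{a_\nu:\nu<\lambda}$ of $H(\lambda)$;
\item a surjection $e_\alpha:\kappa\to\{a_\nu:\nu\leq\alpha\}$ for each $\alpha<\lambda$;
\item a list $\seq{(j_i,k_i):i<\kappa}$ of all elements of $\kappa\times\kappa$ with $j_i\leq i$ for all $i$ (list each pair $\kappa$ times, and replace the terms with $j_i>i$ by $(0,0)$).
\end{itemize}
The sequences $s_0$ and $s_{\alpha+1}$ are prescribed by Definition \ref{system:def}. Given a limit $\delta<\lambda$, let $\seq{\gamma_i:i<\theta}$ enumerate $C_\delta$ in increasing order. Define $s_\delta$, of length $2\theta=\theta$, by recursion: $s_\delta(2i):=\gamma_i$, and $s_\delta(2i+1)$ is the least $\xi<\gamma_{i+1}$ such that
\begin{equation} \label{odd}
\big(e_{\gamma_{j_i}}(k_i),\ s_\delta\restr(2i+1),\ \xi\big)\in\{a_\nu:\nu\in X_\delta\cap\gamma_{i+1}\},
\end{equation}
or $0$ if there is no such $\xi$. Clearly $\ssup(s_\delta)=\delta$. If $l<\theta$ is a limit ordinal and $\eta:=\gamma_l$, then $s_\delta\restr l$ is computed from $C_\delta\cap\eta=C_\eta$ and $X_\delta\cap\eta=X_\eta$ by the recursion which defines $s_\eta$. Hence $s_\delta\restr l=s_\eta$, and the system is coherent.

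Now let $F:P^{<\omega}\times P\to\lambda$ be given, and let $X$ be the set of $\nu$ such that $a_\nu$ has the form $(p,c,F(p,c))$. Since the sets $P_\alpha$ have size at most $\kappa$ and increase continuously, there is a club $E$ of limit ordinals $\alpha$ such that for all $p\in(P_\alpha)^{<\omega}$ and $c\in P_\alpha$,
\[
F(p,c)<\alpha \qquad\text{and}\qquad p,\ (p,c,F(p,c))\in\{a_\nu:\nu<\alpha\}.
\]
Take $\delta$ with $C_\delta=\{\gamma_i:i<\kappa\}\subseteq E$ of order type $\kappa$ and $X_\delta=X\cap\delta$.

To verify (\ref{guess}), let $p\in(P_\delta)^{<\omega}$. Then $p\in(P_{\gamma_j})^{<\omega}$ for some $j<\kappa$, and as $\gamma_j\in E$, we have $p=e_{\gamma_j}(k)$ for some $k<\kappa$. Choose $i$ with $(j_i,k_i)=(j,k)$ and put $c:=s_\delta\restr(2i+1)$. The entries of $c$ are at most $\gamma_i$, so $c\in P_{\gamma_{i+1}}$; also $p\in(P_{\gamma_{i+1}})^{<\omega}$, since $j\leq i$. As $\gamma_{i+1}\in E$, the unique $\xi<\gamma_{i+1}$ satisfying (\ref{odd}) is $F(p,c)$. Thus $s_\delta(2i+1)=F(p,s_\delta\restr(2i+1))$.
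\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $L$ be the line of the system given by Proposition \ref{construct}. It is $\kappa^+$-Countryman by Proposition \ref{countryman}, and it has the three listed properties by Propositions \ref{small}, \ref{large}, and \ref{minimal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \cite[\S2]{ASS}, $\Vbf=\Lbf$ implies $\sd_\kappa$ for all infinite cardinals $\kappa$. Apply Theorem \ref{sharp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{diamond}]
Let $\seq{(X_\delta,E_\delta):\delta<\omega_1}$ be a $\diamondsuit$-sequence for pairs of subsets of $\omega_1$. For limit $\delta$, choose $C_\delta$ cofinal in $\delta$ of order type $\omega$, with $C_\delta\subseteq E_\delta$ if $E_\delta$ is cofinal in $\delta$. Since $\acc(C_\delta)$ is empty, this witnesses $\sd_{\aleph_0}$, and Theorem \ref{sharp} applies.
\end{proof}

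\section{Concluding remarks} \label{remarks:sec}

For singular $\kappa$, Rinot \cite{rinot} proved that $\sd_\kappa$ follows from $\square_\kappa$ together with $2^\kappa=\kappa^+$. Since Theorem \ref{sharp} assumes nothing beyond $\sd_\kappa$, it has the same consequences at successors of singular cardinals as those drawn in \cite{CEM}.

In Sections \ref{countryman:sec}--\ref{large:sec}, the assumption that $\lambda$ is a successor was needed only for the Countryman property. This lets us work from Shalev's hypothesis as well. The proxy principle $\mathrm{P}(\lambda,2,{\sqsubseteq},\lambda)$ of \cite{BR} says that $\diamondsuit(\lambda)$ holds and that there are clubs $C_\delta\subseteq\delta$, for limit $\delta<\lambda$, such that:
\begin{itemize}
\item $C_\eta=C_\delta\cap\eta$ whenever $\eta\in\acc(C_\delta)$;
\item for any unbounded sets $B_\nu\subseteq\lambda$ $(\nu<\lambda)$, there are stationarily many $\delta$ such that $\sup(\nacc(C_\delta)\cap B_\nu)=\delta$ for all $\nu<\delta$.
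\end{itemize}

\begin{proposition}
If $\mathrm{P}(\lambda,2,{\sqsubseteq},\lambda)$ holds, as witnessed by the clubs $C_\delta$, then there is a guessing coherent system on $\lambda$ with $|s_\delta|=\otp(C_\delta)$ for all limit $\delta$.
\end{proposition}

\begin{proof}
Fix a $\diamondsuit(\lambda)$-sequence $\seq{Y_\beta:\beta<\lambda}$ and an enumeration $\seq{a_\nu:\nu<\lambda}$ of $H(\lambda)$, and put $G_\beta:=\{a_\nu:\nu\in Y_\beta\}$. Define $s_\delta$ as in Proposition \ref{construct}, with (\ref{odd}) replaced by $(s_\delta\restr(2i+1),\xi)\in G_{\gamma_{i+1}}$. The system is coherent as before.

Let $F$ be given. If $a_\nu=p\in P^{<\omega}$, let $B_\nu$ be the set of limit $\beta$ such that $F(p,\cdot)\restr P_\beta$ takes values in $\beta$ and has graph $G_\beta$; this set is stationary by $\diamondsuit(\lambda)$. For all other $\nu$ let $B_\nu:=\lambda$. Choose a limit $\delta$ as in the principle which lies in the club of ordinals satisfying $(P_\delta)^{<\omega}\subseteq\{a_\nu:\nu<\delta\}$. Each $p\in(P_\delta)^{<\omega}$ is $a_\nu$ for some $\nu<\delta$, so some $\gamma_{i+1}$ belongs to $B_\nu$. Since $s_\delta\restr(2i+1)\in P_{\gamma_{i+1}}$, it follows that $s_\delta(2i+1)=F(p,s_\delta\restr(2i+1))$.
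\end{proof}

In $\Lbf$ the proxy principle holds at every regular uncountable $\lambda$ which is not weakly compact \cite[Corollary 1.10]{BR}. Proposition \ref{minimal} therefore also reproves Shalev's result that each such $\lambda$ carries a minimal non-$\sigma$-scattered order. We have not addressed his further conclusion that there are $2^\lambda$ pairwise non-embeddable ones.

\end{document}
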